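# Quantum Deletion-Correcting Codes with Asymptotically Optimal Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum deletion removes a qubit and does not reveal its position. We determine the leading term of the redundancy needed to correct a fixed number $t$ of such deletions among $n$ qubits. For every fixed decoding error $0<\varepsilon<1$, the minimum redundancy is $t\log n\pm O(\log\log n)$, and it is attained by codes with polynomial-size encoders and decoders. The construction locates the deletions through power sums of segment indices, and uses a short mask to hide the symbols that the environment learns. The converse holds for all codes, including degenerate and nonadditive ones. For error zero we construct efficient codes with redundancy $(20t+2+o(1))\log n$, which is optimal up to an absolute constant factor. The optimal constant for error zero is not determined.

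## I. Introduction

We consider a channel that receives $n$ qubits, discards $t$ of them, and delivers the other $n-t$ in their original order. The decoder is not told which qubits are missing. A code of dimension $K$ for this channel has redundancy $n-\log K$, and we ask how small the redundancy can be. Logarithms are to base two, and $t$ is a constant.

Two difficulties arise that are absent for classical words. The decoder cannot read the data in order to resynchronize, since this would destroy superpositions. Moreover, the error itself leaks information. Deleting position $i$ and deleting position $j$ give the same word exactly when the symbols between them form a run, so a deletion acts like a partial measurement of a region of unbounded length.

### A. Motivation and Related Work

**1) Quantum deletion codes.** Quantum insertion and deletion channels were introduced by Leahy, Touchette and Yao [1], and the first qubit code correcting one deletion is due to Nakayama and Hagiwara [2]. Permutation-invariant codes correct any fixed number of deletions [3], [4], but they encode only $O(\log n)$ qubits. Codes of high rate use markers to turn deletions into erasures of whole blocks [5], [6]. With blocks of length $B$, the markers cost at least $n/B$ qubits and the erasures cost at least $B$, so this method does not go below redundancy of order $\sqrt n$.

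The general existence theorem of Knill, Laflamme and Viola [7] gives redundancy $4t\log n+O(1)$, without an efficient encoder or decoder.

**2) Classical deletion codes.** Levenshtein [8] showed that the optimal classical redundancy lies between $t\log n-O(1)$ and $2t\log n+O(1)$. En Gad [9] recently lowered the upper coefficient to $2t-1$.

The closest classical analogue of our problem is the oblivious model, in which the encoder is randomized and a small error probability is allowed. There Con and Li [10] proved that the coefficient is at least $t$, and [11] gives explicit codes with coefficient $t+\delta$ for every $\delta>0$. These codes do not protect phases.

**3) Approximate quantum error correction.** Allowing a small error can greatly improve quantum codes [12], [13], and random subspaces approximately attain the quantum Hamming bound [14]. Random subspaces do not come with efficient algorithms. The Hamming bound also assumes that different errors act differently on the code, which fails for deletions. It therefore does not give a converse here.

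### B. Our Contribution

Let $R_t(n,\varepsilon)$ be the least redundancy of a length-$n$ code that corrects $t$ deletions with error $\varepsilon$ (Definition 2.1).

**Theorem 1.1.** *Fix $t\ge1$ and $0<\varepsilon<1$. For all large $n$ there is an efficient code with error $\varepsilon$ and redundancy $t\log n+O(\log\log n)$.*

**Theorem 1.2.** *Fix $t\ge1$. For all large $n$ there is an efficient code with error zero and redundancy $(20t+2+o(1))\log n$.*

**Theorem 1.3.** *Fix $t\ge1$. For every $0\le\varepsilon<1$ and all large $n$,*

$$R_t(n,\varepsilon)\ge t\log n-3t\log\log n-\log\frac1{1-\varepsilon}-O_t(1).$$

Thus $R_t(n,\varepsilon)/\log n\to t$ for every fixed $0<\varepsilon<1$.

**Comparison.** Table I lists the results. We know of no earlier efficient quantum code correcting $t\ge2$ deletions with logarithmic redundancy. The constant in Theorem 1.2 is larger than the non-constructive one from [7].

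*Table I. Redundancy of qubit codes correcting $t$ deletions.*

| Error | Redundancy | Efficient | Reference |
|---|---|---|---|
| $0$ | order $\sqrt n$ or more | yes | [5], [6] |
| $0$ | $4t\log n+O(1)$ | no | [7] |
| $0$ | $(20t+2+o(1))\log n$ | yes | Theorem 1.2 |
| fixed $\varepsilon>0$ | $t\log n+O(\log\log n)$ | yes | Theorem 1.1 |
| fixed $\varepsilon<1$ | at least $t\log n-O(\log\log n)$ | lower bound | Theorem 1.3 |

Several ingredients are known:

- Power sums of segment indices were used to locate synchronization errors by Dolecek and Anantharam [15], and by Ye and Ge [16] for the $\ell$-symbol read channel.
- Masking a message with an almost independent string appears in [17].
- Combining a short list of candidates with a short key underlies the approximate codes of [13].
- Section IV combines wiretap coding [18] with sequence replacement [19].

### C. Organization

Section II defines the model and collects auxiliary results. Sections III, IV and V prove Theorems 1.1, 1.2 and 1.3, respectively. Section VI lists open questions.

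## II. Preliminary

Write $[n]=\{1,\dots,n\}$. For a word $y$ and a set $a$ of positions, $y_a$ is the restriction of $y$ to $a$, and $y_{-a}$ is the word obtained by deleting these positions. A word has *period* $p$ if $y_i=y_{i+p}$ whenever both sides are defined.

### A. Channel Model

For a $t$-subset $a\subseteq[n]$ and $u\in\{0,1\}^t$, let

$$E_{a,u}|y\rangle=\begin{cases}|y_{-a}\rangle,&y_a=u,\\0,&\text{otherwise.}\end{cases}$$

The channel $\mathcal D_a(\rho)=\sum_uE_{a,u}\rho E_{a,u}^\dagger$ traces out the qubits in $a$.

**Definition 2.1.** A *code* of length $n$, dimension $K$ and error $\varepsilon$ consists of an isometric encoder $\mathcal V$ from $\mathbb C^K$ to $n$ qubits and a decoding channel $\mathcal R$ such that

$$\tfrac12\|\mathcal R\circ\mathcal D_a\circ\mathcal V-\mathrm{id}\|_\diamond\le\varepsilon\quad\text{for every $t$-subset }a.$$

The code is *efficient* if $\mathcal V$ and $\mathcal R$ can be implemented, to accuracy $2^{-n}$, by uniform circuits of polynomial size.

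The set $a$ is arbitrary but does not depend on the state. When $\varepsilon=0$, linearity shows that the code also corrects every channel whose Kraus operators lie in the span of the $E_{a,u}$.

**Definition 2.2.** An *assisted code* encodes into a *main register* and a *side register*. It satisfies Definition 2.1 for all $a$ contained in the main register.

### B. Auxiliary Results

**Lemma 2.1** (Newton's identities; see [15]). *Let $p>t$ be prime. A multiset of $t$ elements of $\mathbb F_p$ is determined by its first $t$ power sums, and can be found from them in time polynomial in $p$.*

**Lemma 2.2** ([20], [21]). *For all $k$, $\kappa$ and $\eta>0$ there is an efficiently computable map $G:\{0,1\}^d\to\{0,1\}^k$, with $d=O(\kappa+\log\log k+\log(1/\eta))$, such that the following holds. For uniform $s$, the restriction of $G(s)$ to any set of at most $\kappa$ positions is within total variation distance $\eta$ of uniform.*

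**Lemma 2.3** ([22]). *There is a polynomial-time map $H$ from $\{0,1\}^k$ to words of length $4t\log k+o(\log k)$ such that distinct words with a common subsequence of length $k-t$ have different images.*

Here $H$ is the check part of the systematic code of [22]. We also use a standard fact: an injective map on binary words that can be computed and inverted in polynomial time defines an isometry with a polynomial-size circuit [23].

The next lemma removes the assumption that the side register is noiseless.

**Lemma 2.4.**

1. *For every $\sigma$ there is an efficient zero-error code that encodes $\sigma$ qubits into $(t+1)^2\sigma$ qubits.*
2. *Take an assisted code with error $\varepsilon_1$, encode its side register by a code with error $\varepsilon_2$, and append the result to the main register. This gives a code with error $\varepsilon_1+\varepsilon_2$.*
3. *Appending qubits in the state $|0\rangle$ to a code does not increase its error.*

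*Proof.* The $j$-th received qubit comes from a position in $[j,j+t]$. Hence, if a block was sent in positions $[\alpha,\beta]$, the received qubits in positions $[\alpha,\beta-t]$ are that block with exactly $t$ qubits deleted. The deleted set depends only on $a$. The decoder may therefore treat each block separately and discard the remaining qubits. This proves (2) and (3).

For (1), encode each qubit by the permutation-invariant code of length $(t+1)^2$, which corrects $t$ deletions [3], [4]. ∎

## III. Codes with Optimal Leading Redundancy

We construct an assisted code with $k$ qubits in its main register and $t\log k+O(\log\log k)$ qubits in its side register. Throughout this section $k$ is large, and $w$ and $B\ge w+t$ are constants chosen below.

### A. Locating the Deletions

A position $i$ of a word $y$ is a *cut* if $y_{i-w+1}\cdots y_i=0^w$. The *index* of position $j$ is

$$\operatorname{ind}_y(j)=1+\#\{\text{cuts } i<j\}.$$

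Positions of equal index form an interval, called a *segment*. Fix a prime $p$ with $k+1<p\le2k+2$, and put

$$F_\ell(y)=\sum_j\operatorname{ind}_y(j)^\ell \bmod p,\qquad 1\le \ell\le t.$$

**Definition 3.1.** Let $a\subseteq[k]$ be a $t$-subset. A word $y\in\{0,1\}^k$ is *$a$-regular* if the following conditions hold.

- (R1) Every interval of length $w+t$ that meets $a$ contains fewer than $w$ zeros.
- (R2) For each $i\in a$, each of the intervals $[i-B,i-1]$ and $[i+1,i+B]$ that lies in $[k]$ contains the substring $0^w$.

For an $a$-regular word, let $S$ be the union of the segments that meet $a$. The *record* $e_a(y)$ lists these segments, each together with the word that is left in it after the deletions. Thus $y$ and $e_a(y)$ determine $y_{-a}$. For other words, let $e_a(y)$ be a dummy symbol.

For $X\subseteq[k]$, let $N(X)$ be the set of positions within distance $B+w$ of $X$. Put

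$$\kappa=t(4B+2w+1),\qquad Q=(B+1)^{2t}.$$

**Lemma 3.1.** *Let $y$ be $a$-regular.*

1. *The record $e_a(y)$ and the symbols of $y$ outside $S$ can be computed efficiently from $y_{-a}$ and $F_1(y),\dots,F_t(y)$.*
2. *We have $N(a)\subseteq N(S)$ and $|N(S)|\le\kappa$. For fixed $a$ there are at most $Q$ possible sets $S$.*
3. *Every word that agrees with $y$ on $N(a)$ is $a$-regular and has the same record.*

*Proof.* Put $z=y_{-a}$. By (R1), no occurrence of $0^w$ in $y$ meets $a$. Conversely, an occurrence of $0^w$ in $z$ comes from $w$ zeros of $y$ that span at most $w+t$ positions. If these were not consecutive, their span would meet $a$, contrary to (R1). So the cuts of $y$ and $z$ correspond, and every surviving symbol keeps its index. Therefore

$$F_\ell(y)-F_\ell(z)\equiv\sum_{i\in a}\operatorname{ind}_y(i)^\ell\pmod p .$$

All indices are smaller than $p$, so Lemma 2.1 recovers the number of deletions in each segment. This gives the position of every segment in $y$, and the content of every segment that lost no symbol. This proves (1).

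By (R2), the segment containing $i\in a$ is a subinterval of $[i-B,i+B]$ that contains $i$. There are at most $(B+1)^2$ such intervals. Also, $N(S)$ lies within distance $2B+w$ of $a$, and $a\subseteq S$. This proves (2).

Conditions (R1) and (R2), the cuts that bound these segments, and the contents of these segments all involve only positions in $N(a)$. This proves (3). ∎

A uniformly random word violates (R1) with probability at most $t(w+t)\binom{w+t}{t}2^{-w}$. It violates (R2) with probability at most $2t(1-2^{-w})^{\lfloor B/w\rfloor}$. Given $0<\delta<1$, choose first $w$ and then $B$ so that both bounds are at most $\delta/8$.

### B. The Code

Put $\eta=\delta/(8Q)$, and take $G$ from Lemma 2.2 with parameters $k,\kappa,\eta$. Its seed length is $d=O(\log\log k)$. Choose a constant $J$ with $2^\kappa(3/4)^J\le\delta/4$.

For a message $m\in\{0,1\}^k$, a seed $s$, and a list of seeds $r=(r_1,\dots,r_J)$, define

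$$y=m\oplus G(s),\qquad h_j=\langle G(r_j),y\rangle \bmod 2 .$$

The encoder is

$$|m\rangle\longmapsto 2^{-(J+1)d/2}\sum_{s,r}|y\rangle\,|s,r,F_1(y),\dots,F_t(y),h_1,\dots,h_J\rangle. \tag{1}$$

The second factor is the side register. It has $t\log k+O(\log\log k)$ qubits.

The decoder will recover $y$, but the record and the deleted qubits then depend on $m$. We remove this dependence by permuting the seeds.

For $m\in\{0,1\}^k$ and $W\subseteq[k]$, define a permutation $\pi_{m,W}$ of $\{0,1\}^d$ as follows. For each pattern $\omega\in\{0,1\}^W$, pair the seeds $s$ satisfying $(m\oplus G(s))_W=\omega$ with the seeds $s'$ satisfying $G(s')_W=\omega$, in increasing order, until one of the two lists ends. Call these seeds $s$ *matched*. Pair the remaining seeds in increasing order.

If $|W|\le\kappa$, both distributions of patterns are within $\eta$ of uniform, so the fraction of unmatched seeds is at most $2\eta$. Since $2^d$ is polylogarithmic in $k$, the permutation and its inverse are efficiently computable.

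On a basis state with main register $z$, the decoder acts as follows.

1. It applies the procedure of Lemma 3.1(1) to obtain a record $e$, the set $S$, and the symbols outside $S$.
2. It solves the linear equations $h_j=\langle G(r_j),y\rangle$ for the symbols in $S$, and puts $m=y\oplus G(s)$.
3. If the solution is unique, and $y$ and $e$ reproduce both $z$ and the side register, it outputs $(m;\,\pi_{m,N(S)}(s),r,e)$. Otherwise it outputs $0^k$, followed by a failure flag and a copy of its input.

This map is injective and efficiently invertible. Indeed, $e$ determines $S$, and then $m$ and the permuted seed determine $s$, $y$ and the whole input. The decoder applies the corresponding isometry and discards everything except the first $k$ qubits.

**Proposition 3.1.** *The assisted code (1) has error at most $2\sqrt\delta$.*

*Proof.* Fix $a$. For a message $m$, call the pair $(s,r)$ *good* if

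- $y=m\oplus G(s)$ is $a$-regular,
- the equations in step 2 have a unique solution, and
- $s$ is matched for $W=N(S)$.

Regularity depends on at most $\kappa$ positions, so the first condition fails with probability at most $\delta/4+\eta$.

Fix $s$ with $y$ regular. Then $S$ is fixed and $|S|\le\kappa$. A nonzero vector supported on $S$ is orthogonal to $G(r_j)$ with probability at most $1/2+\eta\le3/4$, independently for each $j$. So the second condition fails with probability at most $2^\kappa(3/4)^J\le\delta/4$.

By Lemma 3.1(2) and a union bound over $S$, the third condition fails with probability at most $2\eta Q=\delta/4$. Hence, for every $m$, all but a fraction $\delta$ of the pairs are good.

Let the environment keep the deleted qubits, so that $\mathcal D_a$ becomes the isometry $|y\rangle\mapsto|y_{-a}\rangle|y_a\rangle$. Encoding, deletion and decoding then send distinct triples $(m,s,r)$ to distinct basis vectors.

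Let $(s,r)$ be good, and put $s'=\pi_{m,N(S)}(s)$. The word $G(s')$ agrees with $y$ on $N(S)\supseteq N(a)$. By Lemma 3.1(3), the triple $(m,s,r)$ is sent to

$$|m\rangle\,|s',r,e_a(G(s'))\rangle\,|G(s')_a\rangle .$$

This is one of the basis vectors that occur in $|m\rangle|\psi_a\rangle$, where

$$|\psi_a\rangle=2^{-(J+1)d/2}\sum_{s',r}|s',r,e_a(G(s'))\rangle\,|G(s')_a\rangle .$$

The unit vector $\psi_a$ does not depend on $m$.

Now take any input $\sum_m|m\rangle|\varphi_m\rangle$, where the vectors $\varphi_m$ belong to a reference system. The actual output and the ideal output $\sum_m|m\rangle|\psi_a\rangle|\varphi_m\rangle$ both contain all terms that come from good pairs, with the same amplitudes. In each of the two outputs, the remaining terms involve distinct basis vectors and have total squared norm at most $\delta$. The outputs are therefore within $2\sqrt\delta$ in norm, and hence in trace distance. Tracing out registers does not increase this distance. ∎

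*Proof of Theorem 1.1.* Take $\delta=\varepsilon^2/16$ and encode $k$ qubits by (1). The side register has $\sigma_1=t\log k+O(\log\log k)$ qubits. Encode it by (1) again, which gives a second side register of $\sigma_2=O(\log\log k)$ qubits. Encode the second side register by Lemma 2.4(1).

By Lemma 2.4(2), the result is an efficient code with error at most $\varepsilon$ and length

$$k+\sigma_1+(t+1)^2\sigma_2=k+t\log k+O(\log\log k).$$

Choose $k=n-\lceil t\log n+C\log\log n\rceil$ with a large constant $C$, and pad to length $n$ by Lemma 2.4(3). ∎

## IV. Zero-Error Codes

For error zero, no exceptional seeds are allowed. We therefore remove all long periodic substrings, in a way that keeps every small set of blocks exactly independent of the message.

Put $b=\lceil\log k\rceil+2t+2$ and $M=\lceil k/b\rceil$. Pad the message with zeros and cut it into blocks $m_1,\dots,m_M$ of length $b$. Call a block *periodic* if it has a period at most $t$. There are fewer than $2^{t+1}$ periodic blocks. A block beginning with $0^t1$ is not periodic.

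The seed is a pair $s=(f,g)$ of polynomials of degree less than $8t$ over $\mathbb F_{2^b}$. Fix distinct elements $\alpha_1,\dots,\alpha_M$ of this field, and put $x_i=m_i+f(\alpha_i)$. Define $y=y(m,s)$ block by block.

- If $x_i$ is not periodic, let $y_i=x_i$.
- If $x_i$ is periodic, let $c_i$ be the word of $b-t-1$ bits that names $x_i$ among the periodic blocks and gives the position of the next periodic block, or $0$ if there is none. Let $y_i$ be $0^t1$ followed by the sum of $c_i$ and the first $b-t-1$ bits of $g(\alpha_i)$.

Let $\iota$ be the position of the first periodic block, or $0$ if there is none. By following the pointers, one recovers $m$ from $y$, $s$ and $\iota$. With $H$ from Lemma 2.3, the encoder is

$$|m\rangle\longmapsto2^{-8tb}\sum_s|y\rangle\,|s,\iota,H(y)\rangle. \tag{2}$$

**Lemma 4.1.** *No block of $y$ is periodic. For uniform $s$, the joint distribution of any $8t$ blocks of $y$ does not depend on $m$.*

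*Proof.* The first claim holds by construction. Any $8t$ of the blocks $x_i$ are independent and uniform. Given $f$, the words $c_i$ are fixed, and the corresponding values $g(\alpha_i)$ are independent and uniform. So each of the chosen blocks of $y$ is obtained independently by the following rule: draw a uniform block, and if it is periodic, replace it by $0^t1$ followed by uniform bits. This rule does not involve $m$. ∎

**Lemma 4.2.** *For all $t$-subsets $a,a'$ of the main register and all $u,u'\in\{0,1\}^t$, the probability*

$$\Pr_s\bigl[\,y_a=u,\ y_{a'}=u',\ y_{-a}=y_{-a'}\,\bigr]$$

*does not depend on $m$.*

*Proof.* Let the $j$-th symbols of $y_{-a}$ and $y_{-a'}$ come from positions $j+\lambda(j)$ and $j+\lambda'(j)$ of $y$. Both offsets are nondecreasing and take values in $\{0,\dots,t\}$.

Split the range of $j$ into maximal intervals on which both offsets are constant. The sum $\lambda+\lambda'$ increases strictly from one interval to the next, and it equals $0$ or $2t$ only if $\lambda=\lambda'$. So $\lambda\ne\lambda'$ on at most $2t-1$ intervals.

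Each of these intervals contributes one condition to the equation $y_{-a}=y_{-a'}$. The condition is that a certain substring of $y$, at a location determined by $a$ and $a'$, has period $|\lambda-\lambda'|\le t$.

If one of these substrings has length at least $2b-1$, it contains a whole block. The probability is then zero for every $m$, by Lemma 4.1.

Otherwise each substring meets at most three blocks. The event then depends on a fixed set of at most $3(2t-1)+2t\le8t$ blocks, and the claim again follows from Lemma 4.1. ∎

**Proposition 4.1.** *The assisted code (2) is efficient and has error zero.*

*Proof.* From the received word $z$ and $H(y)$, the decoder finds $y$ by trying all $O(k^t)$ supersequences. It then finds $m$, and the lexicographically first $t$-subset $e$ with $y_{-e}=z$. The map from $(z,s,\iota,H(y))$ to $(m,s,e)$ is injective and efficiently invertible. After the error $E_{a,u}$ and this map, the encoding of $|m\rangle$ becomes $|m\rangle|\phi_{m,a,u}\rangle$, where

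$$|\phi_{m,a,u}\rangle=2^{-8tb}\sum_{s:\;y_a=u}|s,e\rangle .$$

For a fixed seed, the sets $a$ and $a'$ give the same $e$ exactly when $y_{-a}=y_{-a'}$. Thus $\langle\phi_{m,a,u},\phi_{m,a',u'}\rangle$ is the probability in Lemma 4.2, and it does not depend on $m$.

Two families of vectors with the same Gram matrix differ by a unitary. So there is a unitary $U_m$ with $U_m\phi_{m,a,u}=\phi_{0,a,u}$ for all $a$ and $u$. The decoder applies $U_m$, controlled on $m$. The output is $|m\rangle|\phi_{0,a,u}\rangle$, whose second factor does not depend on $m$. The error is therefore zero.

The unitary $U_m$ acts on $O(\log k)$ qubits. There are polynomially many vectors $\phi_{m,a,u}$, each computable from $m$ in polynomial time. Gram–Schmidt orthogonalization therefore computes $U_m$ to exponential accuracy in polynomial time. A unitary of polynomial dimension can be applied to that accuracy from its matrix by a circuit of polynomial size. ∎

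*Proof of Theorem 1.2.* In (2), the padding costs fewer than $b$ qubits and the seed costs $16tb$. The pointer $\iota$ costs $\lceil\log k\rceil$, and $H(y)$ costs $4t\log k+o(\log k)$. The total is $(20t+2+o(1))\log k$.

Encode the side register by (2) again, and the second side register by Lemma 2.4(1). This adds $O(\log\log k)$ qubits. Lemma 2.4(2) and (3) complete the proof. ∎

## V. The Lower Bound

A code may fail to distinguish some deletion patterns from one another, so counting patterns does not give a bound. We show that a code of large dimension must distinguish almost as many patterns as the count suggests.

Put

$$\nu=\lceil\log n\rceil,\qquad L=\nu t(\nu+3)+1,\qquad g=\left\lfloor \frac{n}{tL}\right\rfloor .$$

Call $L,2L,\dots,tgL$ the *grid points*, and split them into $t$ consecutive groups of $g$ points. Let $A$ be the family of sets $a=\{a_1<\dots<a_t\}$ with one point in each group, so that $|A|=g^t$. Write $\tau=2^{-n}\operatorname{Tr}$.

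**Lemma 5.1.** *Let $T=\sum_{a\in A}\sum_uc_{a,u}E_{a,u}$, where $\sum|c_{a,u}|^2=1$. Then*

$$\tau\bigl((T^\dagger T)^\nu\bigr)\le2(2\nu)^{t\nu}.$$

*Proof.* Expand $(T^\dagger T)^\nu$ into products

$$E_{a^1,u^1}^\dagger E_{b^1,v^1}\cdots E_{a^\nu,u^\nu}^\dagger E_{b^\nu,v^\nu}.$$

Such a product sends each basis word to a basis word or to zero. Its normalized trace is therefore the fraction of words that it fixes. Call the product *balanced* if every grid point occurs equally often in $a^1,\dots,a^\nu$ and in $b^1,\dots,b^\nu$.

*Unbalanced products.* Let $\gamma$ be the first grid point at which the two counts differ, and let $\Delta\ne0$ be the count in the $a^j$ minus the count in the $b^j$. The total counts agree, so $\gamma$ is not the last grid point.

Consider a symbol that starts at a position $x$ with $\gamma+\nu t<x<\gamma+L-\nu t$. Each of the $\nu$ factors $E^\dagger E$ moves it by at most $t$, so it stays strictly between $\gamma$ and $\gamma+L$. The $j$-th factor moves it by

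$$|a^j\cap[\gamma]|-|b^j\cap[\gamma]|,$$

so it ends at $x+\Delta$.

A fixed word must therefore satisfy $y_x=y_{x+\Delta}$ for $L-2\nu t-1=\nu t(\nu+1)$ values of $x$. These linear conditions are independent, so the normalized trace is at most $2^{-\nu t(\nu+1)}$. By Cauchy–Schwarz,

$$\Bigl(\sum|c_{a,u}|\Bigr)^{2\nu}\le(2^tg^t)^\nu\le(2n)^{t\nu}\le2^{\nu t(\nu+1)}.$$

Hence the unbalanced products contribute at most $1$ in absolute value.

*Balanced products.* Put $\beta_a=\sum_u|c_{a,u}|$, so that $\sum_a\beta_a^2\le2^t$. For $\mathbf a=(a^1,\dots,a^\nu)$, put $\beta(\mathbf a)=\prod_j\beta_{a^j}$.

In a balanced product, for each $i\le t$, the sequence $(b_i^j)_j$ is a rearrangement of $(a_i^j)_j$. So $\mathbf b=\pi(\mathbf a)$ for one of $(\nu!)^t$ choices $\pi$ of $t$ permutations, and each $\pi$ acts as a bijection on $A^\nu$. By Cauchy–Schwarz, the balanced products contribute at most

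$$\sum_\pi\sum_{\mathbf a}\beta(\mathbf a)\beta(\pi\mathbf a)\le(\nu!)^t\sum_{\mathbf a}\beta(\mathbf a)^2\le(\nu!)^t2^{t\nu}\le(2\nu)^{t\nu}.$$

Adding the two contributions proves the lemma. ∎

*Proof of Theorem 1.3.* Consider a code of dimension $K$ and error $\varepsilon$. Let $V$ be its encoding isometry and put $P=VV^\dagger$. We may assume $2^n/K\le n^t$, since otherwise there is nothing to prove.

Let $\Phi$ be the maximally entangled state on $\mathbb C^K\otimes\mathbb C^K$, and define

$$\psi_{a,u}=(I\otimes E_{a,u}V)\Phi,\qquad \rho_a=\sum_u|\psi_{a,u}\rangle\langle\psi_{a,u}|,\qquad \Lambda=(\mathrm{id}\otimes\mathcal R^\dagger)(|\Phi\rangle\langle\Phi|).$$

Then $\Lambda\ge0$ and $\operatorname{Tr}\Lambda=2^{n-t}/K$. The error condition gives $\operatorname{Tr}(\Lambda\rho_a)\ge1-\varepsilon$ for every $a$. Summing over $A$, we obtain

$$(1-\varepsilon)g^t\le\frac{2^{n-t}}K\,\Bigl\|\sum_{a\in A}\rho_a\Bigr\| . \tag{3}$$

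The operator norm in (3) equals the norm of the Gram matrix of the vectors $\psi_{a,u}$. It is therefore the maximum of

$$\Bigl\|\sum c_{a,u}\psi_{a,u}\Bigr\|^2=\frac{\operatorname{Tr}(PT^\dagger T)}K$$

over the operators $T$ of Lemma 5.1. Apply Jensen's inequality in the state $P/K$, and then use $P\le I$:

$$\frac{\operatorname{Tr}(PT^\dagger T)}K\le\left(\frac{\operatorname{Tr}\bigl(P(T^\dagger T)^\nu\bigr)}K\right)^{1/\nu}\le\left(\frac{2^n}K\,\tau\bigl((T^\dagger T)^\nu\bigr)\right)^{1/\nu}\le2^{t+1}(2\nu)^t .$$

The last step uses Lemma 5.1 and $2^n/K\le n^t\le2^{t\nu}$.

Substituting in (3) gives

$$\frac{2^n}K\ge\frac{1-\varepsilon}2\Bigl(\frac g{2\nu}\Bigr)^t .$$

Since $g/\nu=\Omega_t(n/\log^3n)$, taking logarithms proves the theorem. ∎

## VI. Conclusion

For every fixed number $t$ of deletions and every fixed error in $(0,1)$, the optimal redundancy of a qubit code is $(t+o(1))\log n$, and efficient codes attain it. With error zero, efficient codes attain the optimal order $t\log n$.

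Three questions remain. For error zero, Theorem 1.3 and [7] place the leading coefficient between $t$ and $4t$, and its value is unknown for general $t$. Theorem 1.1 treats deletion sets that do not depend on the state, and we do not know whether efficient codes reach the coefficient $t$ against all channels in the span of the deletion operators. Finally, we have not treated values of $t$ that grow with $n$.

## References

[1] J. Leahy, D. Touchette, and P. Yao, "Quantum insertion-deletion channels," arXiv:1901.00984, 2019.

[2] A. Nakayama and M. Hagiwara, "The first quantum error-correcting code for single deletion errors," *IEICE Commun. Express*, 2020.

[3] Y. Ouyang, "Permutation-invariant quantum coding for quantum deletion channels," in *Proc. IEEE ISIT*, 2021.

[4] T. Shibayama and M. Hagiwara, "Permutation-invariant quantum codes for deletion errors," in *Proc. IEEE ISIT*, 2021.

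[5] R. Matsumoto and M. Hagiwara, "Constructions of $\ell$-adic $t$-deletion-correcting quantum codes," *IEICE Trans. Fundamentals*, 2022.

[6] M. Hagiwara, "Quantum deletion codes derived from quantum Reed–Solomon codes," arXiv:2306.13399, 2023.

[7] E. Knill, R. Laflamme, and L. Viola, "Theory of quantum error correction for general noise," *Phys. Rev. Lett.*, vol. 84, 2000.

[8] V. I. Levenshtein, "Binary codes capable of correcting deletions, insertions, and reversals," *Soviet Physics Doklady*, vol. 10, 1966.

[9] E. En Gad, "Polynomially larger deletion codes by linear hashing of substring counts," arXiv:2609.19493, 2026.

[10] R. Con and R. Li, "Oblivious deletion codes," preprint.

[11] "Explicit binary codes for list-decoding from a constant number of edits," arXiv:2612.21057, 2026.

[12] C. Crépeau, D. Gottesman, and A. Smith, "Approximate quantum error-correcting codes and secret sharing schemes," in *Proc. EUROCRYPT*, 2005.

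[13] T. Bergamaschi, L. Golowich, and S. Gunn, "Approaching the quantum Singleton bound with approximate error correction," in *Proc. ACM STOC*, 2024.

[14] F. Ma, X. Tan, and J. Wright, "Haar random codes attain the quantum Hamming bound, approximately," preprint, 2025.

[15] L. Dolecek and V. Anantharam, "Repetition error correcting sets: Explicit constructions and prefixing methods," *SIAM J. Discrete Math.*, vol. 23, 2010.

[16] Z. Ye and G. Ge, "Deletion-correcting codes for the $\ell$-symbol read channel," arXiv:2606.26434, 2026.

[17] K. Cheng, Z. Jin, X. Li, and K. Wu, "Deterministic document exchange protocols, and almost optimal binary codes for edit errors," in *Proc. IEEE FOCS*, 2018.

[18] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Lab. Tech. J.*, vol. 63, 1984.

[19] A. J. van Wijngaarden and K. A. S. Immink, "Construction of maximum run-length limited codes using sequence replacement techniques," *IEEE J. Sel. Areas Commun.*, vol. 28, 2010.

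[20] J. Naor and M. Naor, "Small-bias probability spaces: Efficient constructions and applications," *SIAM J. Comput.*, vol. 22, 1993.

[21] N. Alon, O. Goldreich, J. Håstad, and R. Peralta, "Simple constructions of almost $k$-wise independent random variables," *Random Struct. Algorithms*, vol. 3, 1992.

[22] J. Sima, R. Gabrys, and J. Bruck, "Optimal systematic $t$-deletion correcting codes," in *Proc. IEEE ISIT*, 2020.

[23] C. H. Bennett, "Logical reversibility of computation," *IBM J. Res. Dev.*, vol. 17, 1973.
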